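\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Point spectrum of negatively curved coverings]{Finiteness and stability of the point spectrum for periodic operators in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on the universal covering of a closed negatively curved manifold whose fundamental group virtually embeds in a right-angled Artin group. We show that such an operator has only finitely many eigenvalues and that having none is an open condition on the metric and the potential. If the manifold admits a hyperbolic metric, the Laplacian has no eigenvalues for an open and dense set of negatively curved metrics. This applies in particular to all closed negatively curved three-manifolds.
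\end{abstract}

\maketitle

\section{Introduction}

A periodic medium is not expected to trap a quantum particle. For a Schr\"odinger operator in $\R^n$ this is the theorem of Thomas \cite{T}. An eigenvalue would be shared by all the operators obtained by twisting the periodicity condition with a character, and Thomas excludes this by means of the analytic dependence on the character.

It is natural to ask the same question for the universal covering of a closed negatively curved manifold; see \cite{Do} for the background and for related problems of Yau. Here the group of periods is not amenable, and there is no decomposition into fibers with discrete spectrum. Eigenvalues are known to be absent for homogeneous and for asymptotically harmonic Hadamard manifolds \cite{BMP}, and under conditions on the behaviour of the metric at infinity \cite{DG,Ku}. Conditions of the latter kind are not available for a general periodic metric. For such metrics Vasy and Wunsch \cite{VW} exclude eigenfunctions of super-exponential decay. A discrete version of the problem, for regular tilings of the hyperbolic plane, was solved by Nachmias \cite{Na}. We know of no published result which, in dimension three or more, prevents the eigenvalues of a general negatively curved covering from being dense in the spectrum.

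We prove that there are only finitely many eigenvalues, and that their absence is stable under perturbations. The dimension is arbitrary and no pinching or symmetry is required. We do need an assumption on the fundamental group, which holds automatically in dimension three. The full problem is not settled here: for exceptional metrics our results leave room for a finite set of eigenvalues.

The proof plays two facts against each other. On the one hand, the von Neumann dimension of an eigenspace is an integer, which can be computed from the operators twisted by finite-dimensional unitary representations. On the other hand, negative curvature forces this dimension to tend to zero at high energies.

For finite matrices over a group ring the first fact is the strong Atiyah conjecture. It was proved for free groups by Linnell \cite{Li} and for right-angled Artin groups by Linnell, Okun and Schick \cite{LOS}. Dodziuk, Mathai and Yates \cite{DMY} used it to bound the number of eigenvalues of operators on graphs. An eigenspace of a differential operator leads, however, to a matrix with compact operator coefficients. Since a kernel may grow in a limit, this case cannot be obtained by finite rank approximation, and we treat it directly.

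The theorems are stated in Sec.~\ref{sec:main} and reduced there to two propositions. The first one is proved in Secs.~\ref{sec:compact}--\ref{sec:integer}, the second one in Sec.~\ref{sec:high}.

\section{Main results}\label{sec:main}

\subsection{Description of the results}
Let $M$ be a closed connected manifold of dimension $n\geq2$, with universal covering $X$ and fundamental group $\Gamma$. The \emph{right-angled Artin group} of a finite graph has one generator $a_v$ for each vertex $v$, and the relations $a_va_w=a_wa_v$ for adjacent $v,w$. Throughout the paper we assume that
\begin{equation}\label{eq:A}
\begin{gathered}
\text{$\Gamma$ has a subgroup $\Gamma'$ of finite index}\\
\text{which embeds in a right-angled Artin group $A$.}
\end{gathered}
\end{equation}
We fix the embedding and put $M':=X/\Gamma'$.

By \cite{Ag,HW}, condition \eqref{eq:A} holds for every word-hyperbolic group acting properly and cocompactly on a CAT(0) cube complex. This includes the groups of all closed hyperbolic three-manifolds \cite{KM,BW}. By geometrization, every closed negatively curved three-manifold is covered by this case. Further examples are the closed arithmetic hyperbolic manifolds of simplest type in all dimensions \cite{BHW} and the Gromov--Thurston manifolds \cite{Gi}.

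Let $\mathcal P$ be the space of pairs $(g,V)$, where $g$ is a smooth metric and $V$ a smooth real function on $M$, with the $C^\infty$ topology. Let $\mathcal P_-$ be the open subset on which $g$ has negative sectional curvature. We lift $g$ and $V$ to $X$ and consider the self-adjoint operator
\[
H=H(g,V):=-\Delta_g+V\qquad\text{in }L_2(X).
\]
Let $\Pi_\lambda$ be the orthogonal projection onto $\ker(H-\lambda)$. Its kernel is smooth, and
\[
\delta(\lambda):=\int_{M'}\Pi_\lambda(x,x)\,dx
\]
is the von Neumann dimension of the eigenspace with respect to $\Gamma'$, see \cite{At}. It is positive if and only if $\lambda$ is an eigenvalue. We put $D(g,V):=\sum_{\lambda}\delta(\lambda)$.

\begin{theorem}\label{thmfin}
For $(g,V)\in\mathcal P_-$ the operator $H$ has only finitely many eigenvalues. Each of them is also an eigenvalue of $-\Delta_g+V$ on the closed manifold $M'$.
\end{theorem}

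\begin{theorem}\label{thmopen}
The function $D$ is finite, integer-valued and upper semicontinuous on $\mathcal P_-$. In particular, the set of $(g,V)\in\mathcal P_-$ for which $H$ has no eigenvalues is open.
\end{theorem}

Thus an eigenvalue cannot be created by a small perturbation, not even at a high energy or inside the continuous spectrum. Along straight lines in $\mathcal P$ we have the following alternative.

\begin{theorem}\label{thmline}
Let $(g_t,V_t)\in\mathcal P$ depend affinely on $t$ in an open interval $I$, and let $Z$ be the set of those $t$ for which $H(g_t,V_t)$ has an eigenvalue. Then either $Z=I$, or $Z$ has no accumulation point $t_*\in I$ with $(g_{t_*},V_{t_*})\in\mathcal P_-$.
\end{theorem}

\begin{theorem}\label{thmhyp}
Assume in addition that $M$ carries a hyperbolic metric $g_0$.
\begin{enumerate}
\item The metrics $g$ for which $-\Delta_g$ has no eigenvalues in $L_2(X)$ form an open and dense subset of the negatively curved metrics on $M$.
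\item For every real $V\in C^\infty(M)$, the operator $-\Delta_{g_0}+tV$ on hyperbolic space has no eigenvalues for all $t$ outside a closed discrete subset of $\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:A} is a real restriction. It fails, for instance, for quaternionic hyperbolic manifolds of real dimension at least eight, whose groups have property (T). We do not know whether Theorems \ref{thmfin} and \ref{thmopen} hold without it.
\end{remark}

\subsection{The twisted operators}
Let $\sigma$ be a unitary representation of $A$ in a finite-dimensional space $U$. We denote by $H^\sigma$ the operator $-\Delta_g+V$ acting on functions $u:X\to U$ which satisfy
\begin{equation}\label{eq:equiv}
u(\gamma x)=\sigma(\gamma)u(x),\qquad\gamma\in\Gamma'.
\end{equation}
This is a self-adjoint elliptic operator in a flat bundle over $M'$, so its spectrum is discrete. We put $m(\lambda,\sigma):=\dim\ker(H^\sigma-\lambda)$.

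\subsection{Results about the eigenspaces}
The first proposition replaces the Floquet description of the point spectrum. It does not involve the curvature.

\begin{proposition}\label{propmin}
Let $(g,V)\in\mathcal P$ and $\lambda\in\R$. Then $\delta(\lambda)$ is an integer, and
\[
\delta(\lambda)=\min_\sigma\frac{m(\lambda,\sigma)}{\dim\sigma},
\]
where $\sigma$ runs through the finite-dimensional unitary representations of $A$.
\end{proposition}

The second one does not involve assumption \eqref{eq:A}.

\begin{proposition}\label{prophigh}
Every point of $\mathcal P_-$ has a neighbourhood on which $\delta(\lambda)\leq C/\lambda$ for all $\lambda\geq C$, with one constant $C$.
\end{proposition}

\subsection{Proof of the theorems}
By the two propositions, each point of $\mathcal P_-$ has a neighbourhood on which
\begin{equation}\label{eq:bound}
\text{all eigenvalues of $H$ lie in a fixed interval $[-\Lambda,\Lambda]$.}
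\end{equation}
Indeed, an integer $\delta(\lambda)\leq C/\lambda$ vanishes for $\lambda>C$, and $H\geq\min V$.

\begin{proof}[Proof of Theorem \ref{thmfin}]
Proposition \ref{propmin} with the trivial representation shows that every eigenvalue of $H$ belongs to the spectrum of the operator on $M'$. This spectrum has only finitely many points in $[-\Lambda,\Lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmopen}]
By Theorem \ref{thmfin} and Proposition \ref{propmin}, $D$ is finite and integer-valued. Fix $(g,V)\in\mathcal P_-$. For each $\lambda\in[-\Lambda,\Lambda]$ choose a representation $\sigma_\lambda$ which realizes the minimum in Proposition \ref{propmin}. Choose also a bounded open interval $I_\lambda\ni\lambda$ whose closure contains no eigenvalue of $H^{\sigma_\lambda}$ other than, possibly, $\lambda$.

The eigenvalues of $H^{\sigma_\lambda}$ depend continuously on $(g,V)$ by the variational principle. Marking the quantities for a sufficiently close pair by a tilde, we therefore have
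\[
\sum_{\mu\in I_\lambda}\tilde\delta(\mu)
\leq\sum_{\mu\in I_\lambda}\frac{\tilde m(\mu,\sigma_\lambda)}{\dim\sigma_\lambda}
\leq\frac{m(\lambda,\sigma_\lambda)}{\dim\sigma_\lambda}=\delta(\lambda).
\]
Finitely many intervals $I_{\lambda_1},\dots,I_{\lambda_k}$, with distinct $\lambda_j$, cover $[-\Lambda,\Lambda]$. Together with \eqref{eq:bound} this gives $\tilde D\leq\sum_j\delta(\lambda_j)\leq D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmline}]
After conjugation with the square root of the volume density, the operators $H_t^\sigma$ form a self-adjoint analytic family of type (B) with compact resolvent. Their eigenvalues, repeated according to multiplicity, are therefore given by real-analytic functions on $I$, see \cite[Ch.~VII]{K}. We call these functions branches. On compact subintervals the branches satisfy $|\mu'|\leq C(1+|\mu|)$. Hence, for fixed $\sigma$, only finitely many of them meet a given compact subset of $I\times\R$.

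Suppose that distinct points $t_j\in Z$ converge to a point $t_*$ as in the statement, and let $\lambda_j$ be an eigenvalue of $H_{t_j}$. The $\lambda_j$ are bounded by \eqref{eq:bound}. By Proposition \ref{propmin}, for every $\sigma$ at least $\dim\sigma$ branches pass through each point $(t_j,\lambda_j)$.

Taking $\sigma$ trivial and passing to a subsequence, we find one branch $\mu$ with $\lambda_j=\mu(t_j)$ for all $j$. For an arbitrary $\sigma$, there are $\dim\sigma$ fixed branches which pass through infinitely many of these points. By analyticity they coincide with $\mu$ on $I$. Thus, for every $t\in I$ and every $\sigma$, the number $\mu(t)$ is an eigenvalue of $H_t^\sigma$ of multiplicity at least $\dim\sigma$. By Proposition \ref{propmin} it is an eigenvalue of $H_t$, so $Z=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhyp}]
The Laplacian of hyperbolic space has no eigenvalues. Hence the second alternative of Theorem \ref{thmline} holds for the line $(g_0,tV)$. The exceptional set has no accumulation point in $\R$, which proves (2).

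Given a negatively curved $g$, the same alternative holds for $((1-t)g_0+tg,0)$ on a neighbourhood of $[0,1]$. There are thus no eigenvalues for $t\neq1$ close to $1$. This proves the density in (1), and the openness follows from Theorem \ref{thmopen}.
\end{proof}

\section{Operators with compact coefficients}\label{sec:compact}

\subsection{Von Neumann dimensions}
We use the standard properties of the von Neumann dimension, see \cite{Lu}. For a group $G$ let $L(G)$ be its von Neumann algebra. Given a separable Hilbert space $\hh$, we put $\mathcal M_G:=L(G)\,\overline\otimes\,B(\hh)$. We denote by $\tau$ the product of the two canonical traces and write $\|S\|_2^2=\tau(S^*S)$. The dimension of a subspace is the trace of the projection onto it.

We shall repeatedly use the following fact. If two projections $e,f\leq P$ have ranges with trivial intersection, then $\tau(f)\leq\tau(P-e)$.

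We consider finite sums
\begin{equation}\label{eq:T}
T=1-\sum_{\gamma\in A}\gamma\otimes K_\gamma,\qquad K_\gamma\text{ compact in }\hh.
\end{equation}
Let $\delta(T)$ be the dimension of the kernel of $T$, viewed as an element of $\mathcal M_A$. For a unitary representation $\sigma$ put $T^\sigma:=1-\sum\sigma(\gamma)\otimes K_\gamma$. If $\sigma$ is finite-dimensional, let
\[
n(T,\sigma):=\frac{\dim\ker T^\sigma}{\dim\sigma}.
\]
In Secs.~\ref{sec:comp} and \ref{sec:integer} we prove the following two statements.

\begin{proposition}\label{propcomp}
One has $\delta(T)\leq n(T,\sigma)$ for every finite-dimensional unitary representation $\sigma$ of $A$.
\end{proposition}

\begin{proposition}\label{propint}
There are finite-dimensional unitary representations $\sigma_j$ of $A$ with $n(T,\sigma_j)\in\Z$ and $\limsup_jn(T,\sigma_j)\leq\delta(T)$.
\end{proposition}

\subsection{Proof of Proposition \ref{propmin}}
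Choose a relatively compact open set $W\subset X$ and a function $\varphi\in C_0^\infty(W)$ with $\sum_{\gamma\in\Gamma'}\varphi(\gamma^{-1}x)=1$ on $X$. Let $\hh\subset L_2(W)$ be the closed subspace of solutions of $(-\Delta_g+V)f=\lambda f$ in $W$, and let $J:\hh\to L_2(W)$ be the inclusion. Put
\[
J_\gamma f:=\big((\varphi f)\circ\gamma^{-1}\big)\big|_W,\qquad\gamma\in\Gamma'.
\]
Only finitely many $J_\gamma$ are non-zero, and they are compact by interior elliptic regularity. For any unitary representation $\sigma$ of $\Gamma'$ in a space $U$ let
\[
R^\sigma:=1\otimes J-\sum_\gamma\sigma(\gamma)\otimes J_\gamma:\ U\otimes\hh\to U\otimes L_2(W).
\]

If $u$ solves the eigenvalue equation and satisfies \eqref{eq:equiv}, then $R^\sigma(u|_W)=0$. Conversely, let $R^\sigma f=0$. Then
\[
u:=\sum_\gamma\sigma(\gamma)(\varphi f)\circ\gamma^{-1}
\]
satisfies \eqref{eq:equiv} and equals $f$ on $W$. It therefore solves the equation on all of $X$. So $\ker R^\sigma$ is isomorphic to the space of equivariant solutions.

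Since $J^*J=1$, we have $(R^\sigma)^*R^\sigma=T^\sigma$ for an element $T$ of the form \eqref{eq:T}, which is supported in $\Gamma'$ and does not depend on $\sigma$. For finite-dimensional $\sigma$ we obtain $\dim\ker T^\sigma=m(\lambda,\sigma)$.

For the regular representation of $\Gamma'$ the equivariant solutions are the functions $x\mapsto(v(\gamma^{-1}x))_{\gamma\in\Gamma'}$ with $v\in\ker(H-\lambda)$. This correspondence is a bounded isomorphism of Hilbert $\Gamma'$-modules. As the inclusion $L(\Gamma')\subset L(A)$ preserves the trace, we conclude that $\delta(T)=\delta(\lambda)$.

By Propositions \ref{propcomp} and \ref{propint}, the integers $n(T,\sigma_j)$ converge to $\delta(T)$. They are therefore equal to it for large $j$, and the assertion follows. \qed

\section{Comparison with the finite-dimensional twists}\label{sec:comp}

We remove the generators of $A$ one at a time. The main step is to find a block of the operator whose index equals $\delta(T)$. The idea of differentiating in a free direction to obtain a block structure from a kernel comes from the work of Mai, Speicher and Yin \cite{MSY} on finite matrices.

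\subsection{Auxiliary material}
Let $P,F\in\mathcal M_G$ be projections and let $S=FSP\in\mathcal M_G$. We regard $S$ as an operator from the range of $P$ to the range of $F$, and denote by $k(S)\leq P$ and $c(S)\leq F$ the projections onto its kernel and cokernel.

We call $S$ \emph{left Fredholm} if it is bounded below on the range of a projection $e\leq P$ with $\tau(P-e)<\infty$. In this case the spectral projections $1_{[0,\epsilon]}(|S|)\leq P$ have finite trace for small $\epsilon$, and we put
\[
\ind S:=\tau(k(S))-\tau(c(S))\in[-\infty,\infty).
\]
The property is preserved under multiplication by invertible operators and under restriction to a smaller projection $P$.

Every operator $1-\sum_ju_j\otimes K_j$, with finitely many unitaries $u_j\in L(G)$ and compact $K_j$, is left Fredholm. Indeed, it is bounded below on the range of $1\otimes(1-p)$ for a suitable projection $p$ of finite rank.

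Part (1) of the next lemma belongs to Breuer's theory \cite{Br}. We include the argument because the cokernel may have infinite dimension.

\begin{lemma}\label{lemind}
Let $S_t=FS_tP$ be a norm-continuous family of left Fredholm operators, with $t$ in an interval.
\begin{enumerate}
\item The index of $S_t$ is constant.
\item If $S_t=S_0+tS'+O(t^2)$ and $\tau(k(S_t))$ is constant, then $c(S_0)S'k(S_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally in $t$ we can use one projection $e$. The projection $r_t$ onto the closed range of $S_te$ is norm-continuous, so $\tau(F-r_t)$ is locally constant. The operator $(F-r_t)S_t(P-e)$, acting from $P-e$ to $F-r_t$, has the same cokernel as $S_t$ and an isomorphic kernel. Hence
\[
\ind S_t=\tau(P-e)-\tau(F-r_t).
\]

(2) Put $p_t=k(S_t)$, $q=c(S_0)$ and $e_\epsilon=1_{[0,\epsilon]}(|S_0|)\leq P$. From $\|S_0p_t\|=O(t)$ we get $\|(P-e_\epsilon)p_t\|=O(t/\epsilon)$. Since $p_t$ and $p_0$ have the same finite trace,
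\[
\tfrac12\|p_t-p_0\|_2^2=\tau(p_t(P-p_0))\leq\tau(e_\epsilon-p_0)+O(t^2/\epsilon^2).
\]
Letting $t\to0$ and then $\epsilon\to0$, we see that $\|p_t-p_0\|_2\to0$. On the other hand, $qS_0=0$ and $S_tp_t=0$ give $\|qS'p_t\|=O(t)$. It follows that $\|qS'p_0\|_2=0$.
\end{proof}

\subsection{Linearization}
Let $a$ be one of the generators of $A$. Let $B$ be the subgroup generated by the other generators, and $C\subset B$ the subgroup generated by those adjacent to $a$. Then $B$ is a right-angled Artin group and
\[
A=B*_C(C\times\langle a\rangle).
\]
Suppose that $x$ is a unitary which commutes with $C$ and lies in a group von Neumann algebra containing $L(B)$. Then there is a $*$-homomorphism $\theta_x$ of $\C A$ which fixes $B$ and sends $a$ to $x$. We apply it also to elements with operator coefficients.

We use Higman's linearization \cite{Hi}, which rests on the identity
\[
\begin{pmatrix}1&Y\\0&1\end{pmatrix}
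\begin{pmatrix}S+YY'&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-Y'&1\end{pmatrix}
=\begin{pmatrix}S&Y\\-Y'&1\end{pmatrix}.
\]
Applying it repeatedly, we shorten all the words occurring in $T$ to length at most one. We then apply it once more with $Y'=a^{-1}$, and multiply the new row by $a$. This removes the term containing $a^{-1}$.

After replacing $\hh$ by a finite direct sum of copies of itself, we thus obtain
\begin{equation}\label{eq:lin}
E_1(T\oplus1)E_2=b_0-ab_1,\qquad b_0\in\C B\otimes B(\hh),\quad b_1\in1\otimes B(\hh),
\end{equation}
where $E_1,E_2$ are invertible in $\C A\otimes B(\hh)$. Put $L(x):=b_0-xb_1$. Applying $\theta_x$ to \eqref{eq:lin}, we see that $L(x)$ is left Fredholm and that its kernel has the same dimension as that of $\theta_x(T)$.

\subsection{Removing a generator}

\begin{lemma}\label{lemremove}
One has $\delta(T)\leq\delta(\theta_1(T))$.
\end{lemma}

\begin{proof}
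We write $\mathbb E_G$ for the trace-preserving conditional expectation onto $\mathcal M_G$. Let $p$ be the kernel projection of $L(a)$, so that $\tau(p)=\delta(T)<\infty$. Put $z:=b_1pb_1^*$. Let $P\in\mathcal M_B$ be the support projection of $\mathbb E_B(p)$, and $F\in\mathcal M_C$ that of $\mathbb E_C(z)$.

\emph{Step 1: a block of $L(x)$.} We have $\tau((1-P)p)=\tau((1-F)z)=0$. Hence $p\leq P$ and $(1-F)b_1p=0$. Since $b_0p=ab_1p$ and $F$ commutes with $a$, also $(1-F)b_0p=0$.

If $y\in\mathcal M_B$ and $yp=0$, then $y\mathbb E_B(p)y^*=0$, and hence $yP=0$. Therefore $(1-F)b_0P=(1-F)b_1P=0$. For every $x$ as above it follows that
\[
S(x):=L(x)P=FL(x)P
\]
is a left Fredholm operator from $P$ to $F$. Moreover, $k(S(a))=p$.

\emph{Step 2: the cokernel of $S(a)$ is trivial.} We add a generator $s$ which commutes with $C$, that is, we pass to
\[
\hat A:=A*_C(C\times\langle s\rangle)=B*_C(C\times\langle a,s\rangle),
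\]
where $\langle a,s\rangle$ is free. For real $t$ consider the unitary
\[
a_t:=a\exp\big(t(s-s^{-1})\big).
\]

We claim that $\theta_{a_t}$ preserves the trace. This is clear on $B$. An element of $A\setminus B$ has a reduced form $\beta_0a^{n_1}\beta_1\cdots a^{n_l}\beta_l$ with $l\geq1$, $n_j\neq0$, $\beta_j\in B$ and $\beta_1,\dots,\beta_{l-1}\notin C$. Each $a_t^{n_j}$ is an absolutely convergent combination of elements of $\langle a,s\rangle$ in which $a$ has exponent sum $n_j$. None of these is trivial. By the normal form in an amalgamated product, the image of our element has trace zero, as claimed.

Thus $\theta_{a_t}$ extends to a trace-preserving embedding $\mathcal M_A\to\mathcal M_{\hat A}$ which fixes $\mathcal M_B$. The kernel projection of $L(a_t)$ is $\theta_{a_t}(p)$. It has trace $\tau(p)$, and it lies below $\theta_{a_t}(P)=P$. So Lemma \ref{lemind}(2) applies to $S(a_t)$. With $q:=c(S(a))\in\mathcal M_A$ it gives
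\[
qa(s-s^{-1})b_1p=0.
\]
For $|\zeta|=1$ there is an automorphism of $\mathcal M_{\hat A}$ which fixes $\mathcal M_A$ and sends $s$ to $\zeta s$. Using these automorphisms to separate the two terms, we obtain $qasb_1p=0$.

For $\gamma\in A$, the element $s\gamma s^{-1}$ lies in $A$ only if $\gamma\in C$, and then it equals $\gamma$. Hence $\mathbb E_A(szs^{-1})=\mathbb E_C(z)$, and
\[
0=\|qasb_1p\|_2^2=\tau\big(a^*qa\,szs^{-1}\big)=\tau\big(a^*qa\,\mathbb E_C(z)\big).
\]
Both factors in the last trace are positive, so $a^*qaF=0$. Since $a$ commutes with $F$ and $q\leq F$, this means that $q=0$.

\emph{Step 3: deformation.} By Steps 1 and 2, $\ind S(a)=\delta(T)$. Write $a=e^{\ii h}$ with a bounded self-adjoint $h\in L(\langle a\rangle)$. The unitaries $e^{\ii th}$, $0\leq t\leq1$, commute with $C$ and join $1$ to $a$. By Lemma \ref{lemind}(1),
\[
\delta(T)=\ind S(1)\leq\tau(k(L(1)))=\delta(\theta_1(T)).\qedhere
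\]
\end{proof}

\subsection{Proof of Proposition \ref{propcomp}}
The element $\theta_1(T)$ is of the form \eqref{eq:T} over $B$. Removing all the generators by Lemma \ref{lemremove}, we arrive at
\begin{equation}\label{eq:triv}
\delta(T)\leq\dim\ker\Big(1-\sum_\gamma K_\gamma\Big).
\end{equation}

Let $\sigma$ act in a finite-dimensional space $U$, and put $T':=1-\sum\gamma\otimes\sigma(\gamma)\otimes K_\gamma$. This is of the form \eqref{eq:T} with coefficients in $U\otimes\hh$. The unitary operator $f(\gamma)\mapsto\sigma(\gamma)f(\gamma)$ in $\ell_2(A;U\otimes\hh)$ conjugates $T\otimes1_U$ into $T'$, and it acts as the identity at $\gamma=e$. Hence $\delta(T')=\delta(T)\dim\sigma$. It remains to apply \eqref{eq:triv} to $T'$. \qed

\section{Integrality}\label{sec:integer}

\subsection{A family of representations}
By a \emph{system} we mean Hermitian matrices $P_1,\dots,P_l$ in some $\C^N$, together with a vertex $v(\alpha)$ of the graph for each index $\alpha$, such that
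\begin{itemize}
\item $P_\alpha^2=1$ and $P_\alpha P_\beta=\pm P_\beta P_\alpha$;
\item the sign is $+$ whenever $v(\alpha)$ and $v(\beta)$ are adjacent.
\end{itemize}
A system defines unitary representations $\sigma_t$ of $A$ by
\[
\sigma_t(a_v):=\exp\Big(\ii\sum_{v(\alpha)=v}t_\alpha P_\alpha\Big),\qquad t\in\R^l.
\]
The tensor product of two such families, with independent parameters, comes from the system formed by the matrices $P_\alpha\otimes1$ and $1\otimes P'_\beta$.

The next lemma is a variant of the argument with generic division algebras which goes back to Amitsur \cite{Am}.

\begin{lemma}\label{lemdiv}
For every system, $n(T,\sigma_t)$ is an integer for almost every $t$.
\end{lemma}

\begin{proof}
Choose a projection $p$ in $\hh$ of finite rank $r$ with $\sum_\gamma\|(1-p)K_\gamma(1-p)\|\leq1/2$. The block of $T^{\sigma_t}$ corresponding to $1-p$ is then invertible for all real $t$. Its Schur complement $G(t)$ is an $Nr\times Nr$ matrix which is real-analytic in $t$, and $\dim\ker T^{\sigma_t}=\dim\ker G(t)$. For almost every $t$, the rank of $G(t)$ equals the rank of its Taylor series at $0$ over the field of fractions $\mathbb K$ of $\C[[t]]$.

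For a multi-index $m$ put $P^m=P_1^{m_1}\cdots P_l^{m_l}$. Consider the power series in which the coefficient of each $t^m$ lies in $P^m\otimes B(\hh)$. They form an algebra which contains the series of $T^{\sigma_t}$ and is closed under inversion of series with invertible constant term. Hence the Taylor series of $G$ is an $r\times r$ matrix over the ring
\[
\mathcal R:=\Big\{\sum_mc_mt^mP^m:\ c_m\in\C\Big\}\subset M_N(\mathbb K).
\]

Since $P^mP^{m'}=\pm P^{m+m'}$, a comparison of lowest terms shows that $\mathcal R$ has no zero divisors. It is a finitely generated module over its central subring $\C[[t_1^2,\dots,t_l^2]]$. Inverting the non-zero elements of this subring, we obtain a finite-dimensional algebra over a field which has no zero divisors. This is a division ring contained in $M_N(\mathbb K)$.

Row and column operations over the division ring reduce $G$ to a diagonal matrix with entries $0$ and $1$. The rank of $G$ over $\mathbb K$ is therefore divisible by $N$.
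\end{proof}

\begin{lemma}\label{lemsep}
For every $\gamma\neq e$ in $A$ there are a system and a parameter $t$ such that $\sigma_t(\gamma)$ is not a scalar matrix.
\end{lemma}

\begin{proof}
Consider formal power series in variables $x_v$, where $x_v$ and $x_w$ commute if $v,w$ are adjacent. The Magnus homomorphism $a_v\mapsto1+x_v$ is injective on $A$, see \cite{DK}. After an invertible change of variables, so is $a_v\mapsto\exp x_v$. Hence the series of $\gamma$ contains a monomial $x_{v(1)}\cdots x_{v(l)}$, $l\geq1$, with a coefficient $c\neq0$.

Let $\mathcal E$ be the set of pairs $\alpha<\beta$ for which $v(\alpha)$ and $v(\beta)$ are not adjacent. This includes the pairs with $v(\alpha)=v(\beta)$. Given signs $\varepsilon:\mathcal E\to\{\pm1\}$, we define $P_\beta$ in $(\C^2)^{\otimes l}$ as follows. It acts as $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the factor $\beta$, as $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in the factors $\alpha<\beta$ with $\varepsilon(\alpha,\beta)=-1$, and as the identity in all other factors. This is a system with commutation signs $\varepsilon$, and $P_1\cdots P_l$ is not scalar.

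The Taylor series of $\sigma_t(\gamma)$ is obtained by substituting $x_v=\ii\sum_{v(\alpha)=v}t_\alpha P_\alpha$. The coefficient of $t_1\cdots t_l$ in it has the form $c(\varepsilon)P_1\cdots P_l$. It is a sum over orderings of $1,\dots,l$, and each ordering carries the product of the signs of the pairs in $\mathcal E$ that it reverses.

We average over $\varepsilon$. Only orderings which reverse no pair in $\mathcal E$ survive. Such an ordering arises from the natural one by exchanging commuting neighbours, so it can come only from the monomial $x_{v(1)}\cdots x_{v(l)}$. This monomial contributes exactly one such ordering, because indices belonging to the same vertex must keep their order. The average of $c(\varepsilon)$ is thus $\ii^lc\neq0$. So $c(\varepsilon)\neq0$ for some $\varepsilon$, and for this system $\sigma_t(\gamma)$ cannot be scalar for all $t$.
\end{proof}

\subsection{Proof of Proposition \ref{propint}}
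The normalized trace of a non-scalar unitary matrix has modulus less than one, and normalized traces multiply under tensor products. By Lemma \ref{lemsep}, for each $j$ there is therefore a system and a parameter $t$ such that
\[
|\tr\sigma_t(\gamma)|<j^{-1}\dim\sigma_t
\]
for all $\gamma\neq e$ of word length at most $j$. These inequalities hold on an open set of parameters. By Lemma \ref{lemdiv} we can choose $t$ in this set with $n(T,\sigma_t)\in\Z$. We call the resulting representation $\sigma_j$.

The required upper bound is a form of Kazhdan's inequality \cite{Ka}. Given a small $\epsilon>0$, choose a projection $p$ of finite rank with $\sum\|K_\gamma-pK_\gamma p\|\leq\epsilon$, and put
\[
T_\epsilon:=1-\sum_\gamma\gamma\otimes pK_\gamma p.
\]
This is the direct sum of the identity and a finite matrix over $\C A$. For the finite matrix, the normalized moments of $|T_\epsilon^{\sigma_j}|^2$ converge to those of $|T_\epsilon|^2$. The corresponding spectral measures thus converge weakly.

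Since $\|T_\epsilon^{\sigma_j}f\|\leq\epsilon\|f\|$ for $f\in\ker T^{\sigma_j}$, we obtain
\[
\limsup_jn(T,\sigma_j)\leq\tau\big(1_{[0,\epsilon]}(|T_\epsilon|)\big)\leq\tau\big(1_{[0,2\epsilon]}(|T|)\big).
\]
As $T$ is left Fredholm, the right side is finite for small $\epsilon$ and tends to $\delta(T)$ as $\epsilon\to0$. \qed

\section{The eigenspaces at high energies}\label{sec:high}

We use the method of escape functions, in a form which leaves an error smaller than any power of the energy. After a rescaling we may assume that the sectional curvature is at most $-1$ for all pairs in the neighbourhood under consideration. All constants below depend only on a positive lower bound for $g$ and on finitely many derivatives of $g$ and $V$ in a fixed atlas of $M$. They are therefore locally uniform on $\mathcal P_-$.

\subsection{An escape function}
Fix $x_0\in X$ and put $r:=\operatorname{dist}(\cdot,x_0)$. The function $\rho:=\log\cosh r$ is smooth. By the Hessian comparison theorem,
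\[
g-d\rho\otimes d\rho\leq\Hess\rho\leq Cg.
\]
For non-zero covectors we define
\[
s(x,\xi):=\frac{\langle\xi,d\rho(x)\rangle}{|\xi|}\in(-1,1).
\]
Along geodesics parametrized by arc length we have $s'\geq1-s^2$. The Hamiltonian flow $\Phi_t$ of $|\xi|^2$ has speed $2|\xi|$. Since $\tanh(2-\operatorname{artanh}\frac34)>\frac34$, it follows that
\begin{equation}\label{eq:escape}
s\geq-\tfrac34,\quad|\xi|\geq\tfrac12\qquad\Longrightarrow\qquad s\circ\Phi_2\geq\tfrac34.
\end{equation}

The bound on $\Hess\rho$ shows that $s$ is uniformly Lipschitz on $\{\frac14\leq|\xi|\leq4\}$. By mollification we therefore find a function $\chi:T^*X\to[0,1]$ with the following properties:
\begin{itemize}
\item each derivative of $\chi$ is bounded, uniformly in $x_0$;
\item $\chi$ is supported in $\{s\geq-\frac34,\ \frac12\leq|\xi|\leq2\}$;
\item $\chi=1$ on $\Omega\cap\{s>-\frac12\}$, where $\Omega:=\{\frac34<|\xi|<\frac32\}$.
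\end{itemize}

\subsection{The semiclassical calculus}
Let $\lambda=h^{-2}$ and let $u$ be a normalized eigenfunction, so that $h^2Hu=u$. We lift a finite atlas and a partition of unity from $M$ to $X$. Let $\Psi$ be the class of semiclassical pseudodifferential operators of order zero, with kernels supported within a fixed distance of the diagonal, whose symbol estimates are uniform over all charts. We allow remainders of norm $O(h^\infty)$ in $L_2(X)$.

The usual calculus \cite{Zw} holds in this class, since the local estimates are uniform and the charts have bounded overlap; see \cite{Sh,Hz} for calculi on manifolds of bounded geometry. We need three standard facts.
\begin{enumerate}
\item[(a)] If the symbol expansion of $S\in\Psi$ vanishes on $\Omega$, then $\|Su\|=O(h^\infty)$. Indeed, by ellipticity $S=S'(h^2H-1)+O(h^\infty)$ with a uniformly bounded $S'$.
\item[(b)] If $Q\in\Psi$ is self-adjoint and its principal symbol has values in $[0,1]$, then $-Ch\leq Q\leq1+Ch$. This is the sharp G\aa rding inequality.
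\item[(c)] Let $U:=e^{-2\ii hH}$. If the symbol expansion of $Q\in\Psi$ is supported in a closed set $Y\subset\{|\xi|\leq2\}$, then $UQU^{-1}\in\Psi$ and its expansion is supported in $\Phi_2(Y)$. This is Egorov's theorem for a fixed time.
\end{enumerate}

\subsection{Proof of Proposition \ref{prophigh}}
Let $Q_0\in\Psi$ be a self-adjoint quantization of $\chi$. Put $N:=4n+2$, and let $f$ be the polynomial with $f(0)=0$, $f(1)=1$ and $f'(y)$ proportional to $y^N(1-y)^N$. We define
\[
Q:=f(Q_0),\qquad Q_1:=UQU^{-1}.
\]
The polynomial $f$ maps $[0,1]$ into itself and is flat to order $N$ at both endpoints. Hence (b) gives
\begin{equation}\label{eq:pos}
Q^2-Q\leq Ch^N.
\end{equation}

The symbol expansion of $Q$ is supported in the support of $\chi$, and it equals $1$ on $\Omega\cap\{s>-\frac12\}$. By (c) and \eqref{eq:escape}, the expansion of $Q_1$ vanishes on $\Omega\cap\{s<\frac34\}$. So the expansion of $(1-Q)Q_1$ vanishes on all of $\Omega$, and by (a),
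\[
QQ_1u=Q_1u+O(h^\infty).
\]
As $u$ is an eigenvector of $U$, we have $(Q_1^ju,u)=(Q^ju,u)$ for $j=1,2$. Therefore, by \eqref{eq:pos},
\begin{align*}
\|(Q-Q_1)u\|^2&=(Q^2u,u)-2(Q_1u,u)+(Q_1^2u,u)+O(h^\infty)\\
&=2\big((Q^2-Q)u,u\big)+O(h^\infty)\leq Ch^N.
\end{align*}

Let $\zeta$ be a smooth cut-off function which is supported in $\{r<\frac14\}$ and equals $1$ on $\{r<\frac18\}$. Over its support we have $|s|<\frac12$. The expansion of $\zeta(1-Q+Q_1)$ thus vanishes on $\Omega$. Using (a) once more, we find
\[
\|\zeta u\|\leq\|\zeta(Q-Q_1)u\|+O(h^\infty)\leq Ch^{N/2}.
\]
Interior elliptic estimates on $n$ nested balls and the Sobolev embedding theorem now give
\[
|u(x_0)|\leq Ch^{-2n}\|\zeta u\|\leq Ch.
\]

Finally, $\Pi_\lambda(x_0,x_0)$ is the supremum of $|u(x_0)|^2$ over all normalized eigenfunctions with eigenvalue $\lambda$. Hence $\Pi_\lambda(x_0,x_0)\leq C/\lambda$, uniformly in $x_0$. Integration over $M'$ completes the proof. \qed

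\end{document}
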